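\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}

\title{Capacity-Free Spectral Independence\\ for Log-Concave Holant Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every log-concave Holant measure on a simple graph, with signatures positive at zero, is $O(\Theta)$-spectrally independent. Here $\Theta$ is the largest factor by which inserting an edge can multiply the weight. The previous bound, due to Chen, Chen, and Zhang, is quadratic in $\Theta$ for matchings. For general signatures it also grows with the vertex capacities and requires a lower bound on the insertion odds. As a corollary, Glauber dynamics for $b$-matchings and $b$-edge covers with arbitrary $b$ has relaxation time $O_\lambda(m)$ and mixing time $O_\lambda(m\log^2 n)$ on every simple graph with $n$ vertices and $m$ edges. The main tool is an exact decomposition of covariances along alternating trails that visit each vertex at most twice.
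\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Matchings, $b$-matchings and edge covers are families of subgraphs defined by constraints on degrees. Holant measures put weights on such families through one function at each vertex. This paper studies the correlations between the edges of the random subgraph when these functions are log-concave, and the consequences for sampling.

Let $G=(V,E)$ be a finite simple graph with degrees $d_v$ and maximum degree $\Delta$. For $S\subseteq E$, let $D_v=D_v(S)$ count the edges of $S$ at $v$, and let $X_e=\one[e\in S]$. Given activities $\lambda_e>0$ and \emph{signatures} $f_v:\{0,\dots,d_v\}\to\mathbb R_{\ge0}$, the \emph{Holant measure} is
\[
 \mu(S)\propto\prod_{v\in V}f_v(D_v(S))\prod_{e\in S}\lambda_e .
\]

\begin{definition}[Log-concave signatures]
A signature $f$ is \emph{log-concave} if its support is an interval and $f(k)^2\ge f(k-1)f(k+1)$ for all interior $k$.
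\end{definition}

\begin{example}[Matching models]
Let all activities equal $\lambda$. The signatures $f_v(k)=\one[k\le b_v]$ give \emph{$b$-matchings} with capacities $(b_v)$, and $b_v\equiv1$ gives the \emph{monomer--dimer model}. The signatures $f_v(k)=\one[k\ge b_v]$, with $b_v\le d_v$, give \emph{$b$-edge covers}.
\end{example}

The simplest sampler for $\mu$ is Glauber dynamics, which repeatedly resamples the state of a uniformly random edge. Much of its recent analysis rests on the following measure of correlation.

\begin{definition}[Spectral independence~\cite{ALO20}]
Let $\mu^\tau$ be $\mu$ conditioned on a feasible pinning $\tau$ of some edges. The influence matrix $\Phi^\tau_\mu$ is indexed by the edges that are still random. It has zero diagonal and off-diagonal entries
\[
 \Phi_\mu^\tau(e,f)=\mu^\tau(X_f=1\mid X_e=1)-\mu^\tau(X_f=1\mid X_e=0).
\]
We call $\mu$ \emph{$\eta$-spectrally independent} if $\lambda_{\max}(\Phi^\tau_\mu)\le\eta$ for all such $\tau$.
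\end{definition}

Suppose that every signature is log-concave and $f_v(0)>0$. Let $b_v=\max\{k:f_v(k)>0\}$ be the \emph{capacity} of $v$. Define the \emph{insertion odds} of $e=uv$ by
\[
 \theta_e(i,j)=\lambda_e\,r_u(i)\,r_v(j),\qquad
 r_v(k)=\begin{cases}f_v(k+1)/f_v(k),&k<b_v,\\0,&k\ge b_v.\end{cases}
\]
By log-concavity, $r_v$ is nonincreasing, so the largest odds of $e$ are $\theta_e(0,0)$. Chen and Gu~\cite{CG24} proved spectral independence for these measures with a constant depending on $\Delta$. Chen, Chen, and Zhang then replaced the degree by the capacity.

\begin{theorem}[Chen, Chen, and Zhang~\cite{CCZ26}]\label{thm:old}
Suppose in addition that $b_v\le b$ for all $v$, where $b\ge1$, and that all nonzero insertion odds lie in $[\gamma,\Theta]$, where $\gamma>0$. Then $\mu$ is $\eta$-spectrally independent with
\[
 \eta=O\!\left((1+\Theta)\left[1+\Theta+(b-1)\frac{\max\{\Theta,\Theta^b\}^2}{\min\{1,\gamma\}^2}\right]\right).
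\]
\end{theorem}

For $b$-matchings with $b\ge2$, this is of order $b$ at $\lambda=1$ and of order $b\lambda^{2b+1}$ at $\lambda>1$. Capacities can be as large as degrees, so the bound still depends on $\Delta$ when it is applied to the whole class. Our main theorem removes both $b$ and $\gamma$, and it is linear in $\Theta$.

\begin{theorem}[Capacity-free spectral independence]\label{thm:main}
There is an absolute constant $C$ with the following property. Let $G$ be simple, let every signature be log-concave with $f_v(0)>0$, and suppose that $\theta_e(0,0)\le\Theta$ for every edge $e$. Then, for every feasible pinning $\tau$,
\[
 \lambda_{\max}(\Phi^\tau_\mu)\le C\,\Theta .
\]
If $\Theta<1$, then also $\lambda_{\max}(\Phi^\tau_\mu)\le 2\Theta/(1-\Theta)$.
\end{theorem}

\begin{remark}
The theorem is new even for the monomer--dimer model, where it lowers $O((1+\lambda)^2)$ to $O(\lambda)$. Long cycles show that no bound below $\sqrt{1+4\Theta}-1$ is possible, and simplicity of $G$ cannot be dropped (Proposition~\ref{prop:lower}). So the order of the bound is optimal for bounded $\Theta$, and the constant $2$ is optimal as $\Theta\to0$. For large $\Theta$ the optimal order lies between $\sqrt\Theta$ and $\Theta$. We expect it to be $\sqrt\Theta$, but we have not closed this gap.
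\end{remark}

Together with the criteria of \cite{CCCYZ25} and of Miao and Yin~\cite{MY26}, the theorem gives the following bounds.

\begin{corollary}[Mixing]\label{cor:mixing}
In the setting of Theorem~\ref{thm:main}, let $n=|V|$, $m=|E|$ and $0<\varepsilon\le1/2$, and suppose that $\mu$ is not a point mass. Glauber dynamics has $t_{\rm rel}=O(\mathrm e^{O(\Theta)}m)$. If all nonzero insertion odds are at least $\gamma\in(0,1]$, then
\[
 t_{\rm mix}(\varepsilon)=O_\Theta\!\left(m\left(\log^2\frac n\gamma+\log\frac1\varepsilon\right)\right).
\]
In particular, for arbitrary $(b_v)$ and fugacity $\lambda>0$:
\begin{enumerate}[label=(\roman*)]
\item $b$-matchings are $C\lambda$-spectrally independent, and
\[
 t_{\rm rel}=O_\lambda(m),\qquad t_{\rm mix}(\varepsilon)=O_\lambda\bigl(m(\log^2n+\log(1/\varepsilon))\bigr);
\]
\item $b$-edge covers are $(C/\lambda)$-spectrally independent and satisfy the same two bounds.
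\end{enumerate}
\end{corollary}

For uniform $b$-matchings, the relaxation bound of \cite{CCZ26} was $O(bm)$. The corollary is proved in Appendix~\ref{app:mixing}.

\subsection{Proof overview}\label{sec:overview}

Fix a pinning and pass to the residual instance, normalized as in Section~\ref{sec:residual}. The symbol $\lesssim$ hides absolute constants only. Put
\[
 p_e=\E X_e,\qquad \sigma_e=p_e(1-p_e),\qquad \|a\|^2=\sum_e\sigma_ea_e^2,\qquad F=\sum_ea_e(X_e-p_e),
\]
where $a\in\mathbb R^E$ is arbitrary. Since $I+\Phi=\diag(\sigma_e)^{-1}\Cov(X)$, we have
\begin{equation}\label{eq:rayleigh}
 1+\lambda_{\max}(\Phi)=\max_{a\ne0}\frac{\Var F}{\|a\|^2}.
\end{equation}
We measure the response of $F$ to an edge, to a degree, and to a shift of a signature by
\[
 y_e=\frac{\Cov(F,X_e)}{\sigma_e},\qquad
 \phi_v(k)=\E[F\mid D_v=k],\qquad
 h_v=\frac{\E[r_v(D_v)\phi_v(D_v)]}{\E[r_v(D_v)]}.
\]
Thus $h_v$ is the mean of $F$ after $f_v$ is replaced by $f_v(\cdot+1)$. We abbreviate $\phi_v(D_v)$ to $\phi_v$. The proof combines four estimates.

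\begin{lemma}[Vertex bound, \cite{CCZ26}]\label{lem:vertex}
$\sum_v\Var\phi_v\le2\Var F$.
\end{lemma}

\begin{lemma}[Edge-to-vertex bound]\label{lem:edge}
Let $\Theta\ge1$. For $e=uv$, write $y_e=a_e+h_u+h_v+\varepsilon_e$. Then $\|\varepsilon\|^2\lesssim\Theta\Var F$.
\end{lemma}

\begin{lemma}[Shift bound]\label{lem:shift}
Let $\Theta\ge1$. Then $\sum_vh_v^2\Var D_v\lesssim\Theta\|y\|^2+\Theta^2\Var F$.
\end{lemma}

\begin{lemma}[Small odds]\label{lem:small}
Let $\Theta<1$. Then $\Var F\le\frac{1+\Theta}{1-\Theta}\|a\|^2$.
\end{lemma}

Lemma~\ref{lem:small} follows from a known method and is proved in Appendix~\ref{app:small}. Lemmas~\ref{lem:edge} and~\ref{lem:shift} are the new estimates.

The idea of controlling edges through the degrees of their endpoints comes from \cite{CCZ26}. There, $X_e$ is replaced by a function of the two degrees, which can be as large as $\Theta^b$. We instead take two independent samples and use the edges that are absent from both. Inserting such an edge changes the weight by a factor of at most $\Theta$, and this factor already depends only on the two degrees.

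The remaining source of a factor $b$ is the correlation among the edges at one vertex. We remove it in Section~\ref{sec:trails}, by writing the covariance as a sum of rank-one terms, each involving at most four edges at any vertex.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\Theta<1$, Lemma~\ref{lem:small} and \eqref{eq:rayleigh} give the bound $2\Theta/(1-\Theta)$. This is at most $4\Theta$ when $\Theta\le1/2$. For $1/2<\Theta<1$ we may increase $\Theta$ to $1$. So assume that $\Theta\ge1$.

We have $\sum_e\sigma_ey_ea_e=\Var F$ and $\sum_{e\ni v}\sigma_ey_e=\Cov(\phi_v,D_v)$. Multiply the identity in Lemma~\ref{lem:edge} by $\sigma_ey_e$, sum over $e$, and apply Cauchy--Schwarz:
\begin{align*}
 \|y\|^2&=\Var F+\sum_vh_v\Cov(\phi_v,D_v)+\sum_e\sigma_ey_e\varepsilon_e\\
 &\le\Var F+\Bigl(\sum_v\Var\phi_v\Bigr)^{1/2}\Bigl(\sum_vh_v^2\Var D_v\Bigr)^{1/2}+\|y\|\,\|\varepsilon\|.
\end{align*}
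By Lemmas~\ref{lem:vertex}--\ref{lem:shift},
\[
 \|y\|^2\lesssim\Theta\Var F+\|y\|\sqrt{\Theta\Var F},
\]
and therefore $\|y\|^2\lesssim\Theta\Var F$. Since $\Var F\le\|y\|\,\|a\|$, we conclude that $\Var F\lesssim\Theta\|a\|^2$.
\end{proof}

\subsection{Related work}

Jerrum and Sinclair~\cite{JS89} gave the first polynomial-time sampler for matchings. For the monomer--dimer model, spectral independence was proved on bounded-degree graphs in \cite{CLV21}, on trees and graphs of large girth in \cite{CYYZ24}, and on all simple graphs in \cite{CCZ26}. The last paper also reports an independent proof for this model by C.~Zhang and Z.~Zhang, whose dependence on the activity we have not seen. Miao and Yin~\cite{MY26} used the covariance bound of \cite{CCZ26} to prove $O_\lambda(m\log^2n)$ mixing for matchings. Their criterion is general, and we apply it unchanged.

For matchings, the symmetric difference of two samples splits into paths and cycles that can be switched independently. McQuillan's windable signatures~\cite{McQ13} are designed to keep this property, and Huang, Lu, and Zhang~\cite{HLZ16} verified windability for $b$-matchings with $b\le7$. For general log-concave signatures, the recursive coupling of \cite{CG24} produces an alternating trail, but that trail may return to a vertex many times. The trails in our decomposition cannot.

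Conditioning two samples on their intersection and union is called \emph{folding} by van den Berg and Gandolfi~\cite{BG13}. Gandolfi~\cite{Gan18} iterated the operation and passed to the limit in order to prove correlation inequalities. Our decomposition applies this iteration to the covariance. Proposition~\ref{prop:pair} plays the role of the quadratic revealing estimate in \cite{CCZ26}.

\subsection{AI disclosure}
This manuscript, including its proofs, was produced by an AI system.

\section{Preliminaries}

\subsection{Residual instances and insertions}\label{sec:residual}

A feasible pinning deletes some edges and shifts and truncates the signatures. It preserves log-concavity, positivity at zero, and the bound $\Theta$. We also delete the edges at vertices of capacity zero, which are never occupied, and then all isolated vertices. If no edge remains, there is nothing to prove. Otherwise $0<p_e<1$ for every edge, and $D_v$ takes each value in $\{0,\dots,b_v\}$ with positive probability.

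Multiplying $f_v(k)$ by $\alpha^k$ and dividing the activities at $v$ by $\alpha$ changes neither $\mu$ nor the odds. We may therefore assume that $r_v(0)=1$. Then
\[
 0\le r_v\le1,\qquad \lambda_e\le\Theta .
\]
For $e=uv$, write $\theta_e=\theta_e(D_u,D_v)\in[0,\Theta]$. Every function $H$ satisfies the \emph{insertion identity}
\begin{equation}\label{eq:insert}
 \E\bigl[X_e\,H(S\setminus\{e\})\bigr]=\E\bigl[(1-X_e)\,\theta_e\,H(S)\bigr].
\end{equation}
In particular, $p_e\le\Theta(1-p_e)$.

\subsection{Two copies}\label{sec:two}

By a \emph{log-concave law} we mean a Holant measure with log-concave signatures, where $f_v(0)=0$ is now allowed. This class is closed under conditioning on a degree and under taking products on disjoint graphs.

Let $S,S'$ be independent samples from a log-concave law. Primes denote quantities evaluated at $S'$. Put
\[
 U=(I,T)=(S\cap S',\,S\triangle S'),\qquad \omega_e=(1-X_e)(1-X_e').
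\]
Note that $\omega_e$ is determined by $U$. Given $U$, we have $S=I\cup A$ and $S'=I\cup(T\setminus A)$ for a random set $A\subseteq T$. Its law $\nu_U$ is the log-concave law on $(V,T)$ with unit activities and signatures
\[
 j\mapsto f_v\bigl(D_v(I)+j\bigr)\,f_v\bigl(D_v(I)+D_v(T)-j\bigr).
\]
This law is invariant under $A\mapsto T\setminus A$. Hence a function that changes sign when $S$ and $S'$ are exchanged has conditional mean zero given $U$. For $H:2^E\to\mathbb R$, define
\[
 H_U(A)=H(I\cup A)-H(I\cup(T\setminus A)),
\]
which equals $H-H'$. Since $\Cov(H,K)=\frac12\E[(H-H')(K-K')]$, we obtain
\begin{equation}\label{eq:fold}
 \Cov(H,K)=\tfrac12\,\E_U\Cov_{\nu_U}(H_U,K_U).
\end{equation}

\subsection{Glauber dynamics and field dynamics}

The relaxation time $t_{\rm rel}$ is the inverse spectral gap of Glauber dynamics. The mixing time $t_{\rm mix}(\varepsilon)$ is the number of steps needed to come within total variation distance $\varepsilon$ of $\mu$ from the worst initial state. We use the following criteria only for Corollary~\ref{cor:mixing}.

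\begin{theorem}\label{thm:criteria}
Let $\mu$ have downward closed support $\Omega\subseteq2^E$ with $|\Omega|\ge2$, and let $m=|E|$. Suppose that $\mu(S\cup\{e\})\le\kappa\mu(S)$ for all $S$ and $e$, where $\kappa\ge1$. Let $c:[0,1)\to[1,\infty)$ be nonincreasing, with $J=\int_0^1\frac{c(t)-1}{1-t}\,dt<\infty$. Suppose that, for all $t\in[0,1)$ and $R\in\Omega$, the law proportional to $(1-t)^{|S|}\mu(S)\one[R\subseteq S]$ satisfies $\Cov(X)\preceq c(t)\diag(\E X_e)$ on $E\setminus R$.
\begin{enumerate}[label=(\alph*)]
\item \cite[Theorem~1.16 and Lemma~1.18]{CCCYZ25} We have $t_{\rm rel}\le(1+\kappa)\mathrm e^Jm$.
\item \cite[Theorem~1.4]{MY26} Suppose also that $\mu(e\in S\mid R\subseteq S)\ge p_*>0$ whenever $e\notin R$ and $R\cup\{e\}\in\Omega$. With $\mu_{\min}=\min_{S\in\Omega}\mu(S)$ and $0<\varepsilon\le1/2$,
\[
 t_{\rm mix}(\varepsilon)\lesssim\kappa\,\mathrm e^Jm\left(\log\frac{m\kappa}{p_*}\,\log\log\frac{\mathrm e^2}{\mu_{\min}}+\log\frac1\varepsilon\right).
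\]
\end{enumerate}
\end{theorem}

\section{Trail decomposition of the covariance}\label{sec:trails}

The results of this section hold for all log-concave laws, with no bound on the odds. We retain only two properties of the trails that occur.

\begin{definition}[Moves and trail derivatives]
A \emph{move} is a pair $M=(M^+,M^-)$ of disjoint edge sets, not both empty, such that
\[
 \sum_v|\delta_v|\le2\quad\text{and}\quad D_v(M^+\cup M^-)\le4\ \text{ for all }v,
 \qquad\text{where }\delta_v=D_v(M^+)-D_v(M^-).
\]
A \emph{trail derivative along $M$} is a linear functional
\[
 \partial H=\E_{B\sim\pi}\bigl[H(B\cup M^+)-H(B\cup M^-)\bigr],
\]
where $\pi$ is any probability law on the subsets of $E\setminus(M^+\cup M^-)$.
\end{definition}

Trail derivatives lift through the two-copy construction. Let $U=(I,T)$, and let $\partial$ be a trail derivative along $M$ on $(V,T)$. Put $\bar B=T\setminus(B\cup M^+\cup M^-)$, so that $T\setminus(B\cup M^\pm)=\bar B\cup M^\mp$. Then
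\begin{equation}\label{eq:lift}
 \partial H_U=2\,\widetilde\partial H\qquad\text{for all }H,
\end{equation}
where $\widetilde\partial$ is the trail derivative along $M$ on $G$ whose law is the equal mixture of the laws of $I\cup B$ and $I\cup\bar B$.

\begin{theorem}[Trail decomposition]\label{thm:trail}
For every log-concave law there are finitely many trail derivatives $\partial_i$ and weights $w_i>0$ such that
\[
 \Cov(H,K)=\sum_iw_i\,\partial_iH\,\partial_iK\qquad\text{for all }H,K:2^E\to\mathbb R.
\]
\end{theorem}

\begin{proof}
Let $\mathcal K$ be the convex cone generated by the bilinear forms $(H,K)\mapsto\partial H\,\partial K$. The generators form a compact set, and each satisfies $\sum_e(\partial X_e)^2\ge1$. Hence $\mathcal K$ is closed. We show that $\Cov\in\mathcal K$ by induction on $|E|$. The case $E=\varnothing$ is trivial.

\smallskip\noindent\emph{Iterating the two-copy step.}
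By induction and \eqref{eq:lift}, every term of \eqref{eq:fold} with $T\ne E$ lies in $\mathcal K$. We may thus assume that $T=E$ has positive probability. Let $\nu_0$ be the law $\nu_U$ for $U=(\varnothing,E)$, and let $\nu_j\propto\nu_0^{2^j}$. Each $\nu_j$ is a log-concave law that is invariant under complementation. Put
\[
 H^*(A)=H(A)-H(E\setminus A),\qquad Q_j(H,K)=\E_{\nu_j}[H^*K^*]=\Cov_{\nu_j}(H^*,K^*).
\]
It remains to prove that $Q_0\in\mathcal K$.

Apply \eqref{eq:fold} to the law $\nu_j$ and the functions $H^*,K^*$. By induction and two uses of \eqref{eq:lift}, the terms with $T\ne E$ again lie in $\mathcal K$ as forms in $(H,K)$. The event $T=E$ has probability $\sum_A\nu_j(A)^2$, the conditional law on this event is $\nu_{j+1}$, and $(H^*)^*=2H^*$. Therefore
\[
 Q_j-c_jQ_{j+1}\in\mathcal K,\qquad c_j=2\sum_A\nu_j(A)^2\le1,
\]
where the last inequality holds because $\nu_j(A)\le1/2$. Consequently,
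\begin{equation}\label{eq:iterate}
 Q_0-c_0\cdots c_{j-1}\,Q_j\in\mathcal K\qquad\text{for all }j\ge1.
\end{equation}

As $j\to\infty$, the law $\nu_j$ tends to the uniform law on the set $\mathcal A$ of maximizers of $\nu_0$, and $c_j\to2/|\mathcal A|$. If $|\mathcal A|>2$, then the product in \eqref{eq:iterate} tends to zero, and $Q_0\in\mathcal K$ by closedness. Otherwise $\mathcal A=\{A,E\setminus A\}$, and $Q_j$ tends to the form $H^*(A)K^*(A)$. This form is a generator of $\mathcal K$ if $(A,E\setminus A)$ is a move, in which case \eqref{eq:iterate} again gives $Q_0\in\mathcal K$.

\smallskip\noindent\emph{A unique maximizing pair is a move.}
Colour $A$ red and $E\setminus A$ blue, and let $\delta_v$ be the red degree minus the blue degree. The signature $j\mapsto f_v(j)f_v(d_v-j)$ of $\nu_0$ is symmetric and log-concave. It is therefore a nonincreasing function of $|\delta_v|$.

At each vertex, pair as many red edges as possible with blue edges. This partitions $E$ into alternating trails. Exactly $|\delta_v|$ trail ends lie at $v$, all of the majority colour. Exchanging the colours on one trail thus increases no $|\delta_v|$, and it produces a maximizer other than $A$. That maximizer must be $E\setminus A$. So $E$ is a single trail, and $\sum_v|\delta_v|\le2$.

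Write this trail as $v_0,e_1,v_1,\dots,e_\ell,v_\ell$. Suppose that $v_i=v_j$, where $j-i$ is even and $0<j-i<\ell$. Exchanging the colours on $e_{i+1},\dots,e_j$ would preserve every $\delta_v$ and produce a third maximizer. Hence, among the indices of a given parity, a vertex occurs at most once, or else exactly at $0$ and $\ell$. Each parity therefore contributes at most two edges at that vertex, and all degrees are at most four.
\end{proof}

Let $Z$ be a tuple of edge indicators and degrees. We say that a move \emph{touches} $Z$ if it contains one of these edges or has $\delta_v\ne0$ at one of these vertices.

\begin{corollary}\label{cor:bessel}
Suppose that every move touches at most $q$ of the tuples $Z_1,Z_2,\dots$. Under any log-concave law, for all functions $g_j$ and $H$,
\[
 \Var\sum_jg_j(Z_j)\le q\sum_j\Var g_j(Z_j),\qquad
 \sum_j\Var\E[H\mid Z_j]\le q\Var H.
\]
In particular, one may take
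\begin{enumerate}[label=(\alph*)]
\item $q=2$ for the degrees $D_v$, $v\in V$;
\item $q=4$ for the indicators $X_e$ of the edges at a fixed vertex;
\item $q=6$ for the pairs $(X_{uv},D_v)$, where $u$ is fixed and $v$ ranges over its neighbours.
\end{enumerate}
\end{corollary}

\begin{proof}
For each $i$, at most $q$ of the numbers $\partial_ig_j(Z_j)$ are nonzero. The first inequality follows from Theorem~\ref{thm:trail} and Cauchy--Schwarz. For the second, take $g_j=\E[H\mid Z_j]$. Then
\[
 \sum_j\Var g_j=\Cov\Bigl(H,\sum_jg_j\Bigr)\le\Bigl(q\Var H\sum_j\Var g_j\Bigr)^{1/2}.
\]
The three special cases follow from the definition of a move.
\end{proof}

Case (a) proves Lemma~\ref{lem:vertex}.

\section{Edge-to-vertex bound}\label{sec:edge}

We return to the normalized instance of Section~\ref{sec:residual}, with $\Theta\ge1$. Conditional expectations on null events are set to zero.

\subsection{Conditioning on two degrees}

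For $e=uv$, define
\[
 K_e(i,j)=\E[F\mid X_e=0,\,D_u=i,\,D_v=j]-\phi_u(i)-\phi_v(j),
\]
and abbreviate $K_e(D_u,D_v)$ to $K_e$. The next estimate says that, when $e$ is absent, the two degrees act on $F$ almost additively.

\begin{proposition}[Pair estimate]\label{prop:pair}
$\sum_e(1-p_e)^2\Var(K_e\mid X_e=0)\le63\Var F$.
\end{proposition}

\begin{proof}
Take two copies as in Section~\ref{sec:two}, and put
\[
 \psi_e=\omega_e(K_e-K_e'),\qquad
 \Psi_u=\sum_{e\ni u}\psi_e,\qquad
 \bar\Psi_u=\E[\Psi_u\mid D_u,D_u'],\qquad
 \Xi=\sum_e\psi_e-\sum_u\bar\Psi_u .
\]
Let $\Sigma=\sum_e\E\psi_e^2$. This is twice the sum that we wish to bound.

Since $\E[F-F'\mid D_u,D_u']=\phi_u-\phi_u'$, we have $\E[(F-F')\bar\Psi_u]=\E[(\phi_u-\phi_u')\Psi_u]$. Hence
\begin{equation}\label{eq:dual}
 \E[(F-F')\,\Xi]=\sum_{e=uv}\E\Bigl[\psi_e\bigl((F-\phi_u-\phi_v)-(F'-\phi_u'-\phi_v')\bigr)\Bigr]=\Sigma .
\end{equation}
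For the last equality, condition on $\omega_e=1$ and on $D_u,D_v,D_u',D_v'$.

Next we bound $\E\Xi^2$. The function $\Xi$ changes sign when the copies are exchanged, so $\E\Xi^2=\E\Var(\Xi\mid U)$. Given $U$, the function $\psi_{uv}$ depends only on $(D_u,D_v)$, and $\bar\Psi_u$ depends only on $D_u$. Let $\partial$ be a trail derivative on $(V,T)$, and let $L=\{v:\delta_v\ne0\}$, so that $|L|\le2$. Since $G$ is simple, at most one edge $e(L)$ has both ends in $L$. Thus
\[
 \partial\Xi=\sum_{u\in L}\partial(\Psi_u-\bar\Psi_u)-\partial\psi_{e(L)},
\]
where the last term is omitted if there is no such edge. This sum has at most three terms, so
\[
 (\partial\Xi)^2\le3\sum_u\bigl(\partial(\Psi_u-\bar\Psi_u)\bigr)^2+3\sum_e(\partial\psi_e)^2 .
\]
Applying Theorem~\ref{thm:trail} to $\nu_U$ and averaging over $U$ gives
\begin{equation}\label{eq:xi}
 \E\Xi^2\le3\sum_u\E(\Psi_u-\bar\Psi_u)^2+3\Sigma .
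\end{equation}

Now fix $u$ and condition on $(D_u,D_u')$. The pair $(S,S')$ then has a log-concave law on two disjoint copies of $G$. Under this law, $\psi_{uv}$ is a function of $(X_{uv},X_{uv}',D_v,D_v')$. As $v$ ranges over the neighbours of $u$, a move touches at most $4+4+2=10$ of these tuples. Corollary~\ref{cor:bessel} gives
\[
 \E(\Psi_u-\bar\Psi_u)^2\le10\sum_{e\ni u}\E\psi_e^2 .
\]
Substituting in \eqref{eq:xi}, we obtain $\E\Xi^2\le63\Sigma$. By \eqref{eq:dual} and Cauchy--Schwarz, $\Sigma^2\le2\Var F\cdot63\Sigma$, which proves the claim.
\end{proof}

\subsection{From degrees to shifts}

An occupied edge acts on the other edges at an endpoint as a shift of the signature. The next lemma shows that the resulting change in $\phi_v$ is nearly the same for all edges at $v$.

\begin{lemma}\label{lem:cavity}
For $e=uv$, put $\chi_{v,e}=\E[\phi_v(D_v-X_e)\mid X_e,D_u]-h_vX_e$. Then
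\[
 \sum_{e\ni v}\E\chi_{v,e}^2\le6(1+\Theta)\Var\phi_v .
\]
\end{lemma}

\begin{proof}
On the event $X_e=0$ we have $\chi_{v,e}=\E[\phi_v\mid X_e,D_u]$. Since $\E\phi_v=0$, Corollary~\ref{cor:bessel}(c) gives
\[
 \sum_{e\ni v}\E[(1-X_e)\chi_{v,e}^2]\le6\Var\phi_v .
\]

For the event $X_e=1$, let $\mu_+=r_v(D_v)\,\mu/\E r_v(D_v)$, and write $\E_+,\Var_+$ for its moments. This is the log-concave law with signature $f_v(\cdot+1)$ at $v$, and $h_v=\E_+\phi_v$. By \eqref{eq:insert}, the law of $S\setminus\{e\}$ given $X_e=1$ and $D_u=k+1$ is $\mu_+(\,\cdot\mid X_e=0,\,D_u=k)$. Moreover,
\[
 \mu(X_e=1,\,D_u=k+1)=\lambda_er_u(k)\,\E r_v(D_v)\;\mu_+(X_e=0,\,D_u=k),
\]
and $\lambda_er_u(k)\le\Theta$. It follows that
\[
 \E[X_e\chi_{v,e}^2]\le\Theta\,\E r_v(D_v)\,\Var_+\bigl(\E_+[\phi_v\mid X_e,D_u]\bigr).
\]
Summing over $e\ni v$ and applying Corollary~\ref{cor:bessel}(c) to $\mu_+$ gives
\[
 \sum_{e\ni v}\E[X_e\chi_{v,e}^2]\le6\Theta\,\E r_v(D_v)\Var_+\phi_v\le6\Theta\,\E[r_v(D_v)\phi_v^2]\le6\Theta\Var\phi_v.\qedhere
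\]
\end{proof}

We measure errors at an edge $e$ in the norm
\[
 \|H\|_e^2=\E\bigl[\,|X_e-p_e|\,H^2\bigr]=(1-p_e)\,\E[X_eH^2]+p_e\,\E[(1-X_e)H^2].
\]
We have $\|H\|_e^2\le\E H^2$. The norm does not increase under conditional expectation given variables that include $X_e$.

\begin{proof}[Proof of Lemma~\ref{lem:edge}]
Let $e=uv$. By \eqref{eq:insert}, the law of $S\setminus\{e\}$ given $(X_e,D_u,D_v)=(1,i+1,j+1)$ equals the law of $S$ given $(X_e,D_u,D_v)=(0,i,j)$. As $F$ is linear,
\begin{equation}\label{eq:model}
 \E[F\mid X_e,D_u,D_v]=\beta_e+a_eX_e+\phi_u(D_u-X_e)+\phi_v(D_v-X_e)+\zeta_e,
\end{equation}
where $\beta_e=\E[K_e\mid X_e=0]$ and $\zeta_e=K_e(D_u-X_e,D_v-X_e)-\beta_e$. Again by \eqref{eq:insert}, we have $\E[X_e\zeta_e^2]\le\Theta\,\E[(1-X_e)\zeta_e^2]$. Using also $p_e\le\Theta(1-p_e)$, we get
\[
 \|\zeta_e\|_e^2\le2\Theta(1-p_e)^2\Var(K_e\mid X_e=0).
\]

Condition \eqref{eq:model} on $(X_e,D_u)$, and then on $X_e$ alone:
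\begin{align}
 \E[F\mid X_e,D_u]&=\beta_e+(a_e+h_v)X_e+\phi_u(D_u-X_e)+\eta_{u,e},\label{eq:one}\\
 y_e(X_e-p_e)=\E[F\mid X_e]&=\beta_e+(a_e+h_u+h_v)X_e+\rho_e.\label{eq:zero}
\end{align}
Here $\eta_{u,e}=\chi_{v,e}+\E[\zeta_e\mid X_e,D_u]$ and $\rho_e=\E[\chi_{u,e}+\chi_{v,e}+\zeta_e\mid X_e]$. Proposition~\ref{prop:pair} and Lemmas~\ref{lem:cavity} and~\ref{lem:vertex} give
\begin{equation}\label{eq:errors}
 \sum_u\sum_{e\ni u}\|\eta_{u,e}\|_e^2+\sum_e\|\rho_e\|_e^2\lesssim\Theta\Var F .
\end{equation}
View $\rho_e$ as a function of $X_e$. Then \eqref{eq:zero} shows that $\varepsilon_e=\rho_e(1)-\rho_e(0)$. Hence
\[
 \sigma_e\varepsilon_e^2\le2\sigma_e\bigl(\rho_e(1)^2+\rho_e(0)^2\bigr)=2\|\rho_e\|_e^2,
\]
and the lemma follows from \eqref{eq:errors}.
\end{proof}

We record a consequence for the next section. Put $z_u(k)=\phi_u(k)-\phi_u(k-1)+h_u$ for $1\le k\le b_u$, and $z_u(0)=0$. Subtracting \eqref{eq:zero} from \eqref{eq:one} gives
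\begin{equation}\label{eq:star}
 \E[F-\phi_u\mid X_e,D_u]=\xi_{u,e}-X_e\,z_u(D_u),\qquad
 \xi_{u,e}=y_e(X_e-p_e)+\eta_{u,e}-\rho_e .
\end{equation}
By \eqref{eq:errors}, the numbers $R_u=\sum_{e\ni u}\|\xi_{u,e}\|_e^2$ satisfy
\begin{equation}\label{eq:R}
 \sum_uR_u\lesssim\|y\|^2+\Theta\Var F .
\end{equation}

\section{Shift bound}\label{sec:shift}

We now prove Lemma~\ref{lem:shift}. Fix a vertex $u$ and write $D=D_u$. In this section, $e$ ranges over the edges at $u$ and $k$ ranges over $1,\dots,b_u$. Put
\[
 s_k=\Cov(D,\one[D\ge k])\ge0,\qquad W_k=\sum_e(1-p_e)\Pr(X_e=1,\,D=k)>0 .
\]
Since $g(D)=g(0)+\sum_k(g(k)-g(k-1))\one[D\ge k]$ for every $g$, we have
\begin{equation}\label{eq:stein}
 \sum_ks_k=\Var D,\qquad \sum_ks_k\,z_u(k)=\Cov(\phi_u,D)+h_u\Var D .
\end{equation}
So it suffices to control $z_u$ against the weights $s_k$. Equation \eqref{eq:star} will control it against the weights $W_k$, and we first compare the two.

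\subsection{Comparing the weights}

\begin{lemma}\label{lem:weights}
$s_k\le(1+\Theta)W_k$.
\end{lemma}

\begin{proof}
Let $H=\one[D\ge k]$ and take two copies. By symmetry and \eqref{eq:insert},
\begin{align*}
 \Cov(X_e,H)&=\E[X_e(1-X_e')(H-H')]\\
 &=\E\bigl[\omega_e\theta_e\one[D=k-1]\bigr]+\E[\omega_e\theta_e(H-H')].
\end{align*}
The first term equals $(1-p_e)\Pr(X_e=1,\,D=k)$. Summing over $e$ gives
\[
 s_k=W_k+\E[\Lambda(H-H')],\qquad \Lambda=\sum_e\omega_e\theta_e .
\]
Put $J^e=X_e\one[D=k]$ and fix $U$. We claim that every trail derivative $\partial$ on $(V,T)$ satisfies
\begin{equation}\label{eq:claim}
 \partial\Lambda\;\partial H_U\le\Theta\sum_e\partial X_e\;\partial J^e_U .
\end{equation}

Every term on the right is nonnegative. Indeed, if $e\in M^+$, then $\partial X_e=1$, and $\partial J^e_U\ge0$ by \eqref{eq:lift}. If $e\in M^-$, both signs are reversed. Otherwise $\partial X_e=0$.

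Exchanging $M^+$ and $M^-$ changes neither side of \eqref{eq:claim}, so assume that $\delta_u\ge0$. Then $\partial H_U\ge0$ by \eqref{eq:lift}. There are three cases.
\begin{itemize}
\item If $\delta_u=0$, then $\partial H_U=0$.
\item If $\delta_u=2$, then no other degree changes. Since $r_u$ is nonincreasing, $\partial\Lambda\le0$.
\item If $\delta_u=1$, then at most one other degree $D_v$ changes. Only the term of $\Lambda$ with $e=uv$ can increase, so $\partial\Lambda\le\Theta$. Choose an edge $e\in M^+$ at $u$. For every $B$ disjoint from the move,
\[
 H(B\cup M^+)-H(B\cup M^-)=\one[D(B\cup M^+)=k]=J^e(B\cup M^+)-J^e(B\cup M^-).
\]
By \eqref{eq:lift}, $\partial H_U=\partial J^e_U=\partial X_e\,\partial J^e_U$.
\end{itemize}
This proves \eqref{eq:claim}. Both $H_U$ and $J^e_U$ have mean zero under $\nu_U$. Applying Theorem~\ref{thm:trail} to $\nu_U$ and averaging over $U$, we obtain
\[
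 \E[\Lambda(H-H')]\le\Theta\sum_e\E\bigl[X_e\bigl(J^e-(J^e)'\bigr)\bigr]=\Theta\sum_e\Cov(X_e,J^e)=\Theta W_k.\qedhere
\]
\end{proof}

\subsection{Proof of the shift bound}

\begin{proof}[Proof of Lemma~\ref{lem:shift}]
Call $e$ \emph{heavy} if $p_e>1/2$. Put $\bar p_e=p_e$ for heavy edges and $\bar p_e=0$ otherwise. Then $|X_e-\bar p_e|\le2|X_e-p_e|$. Define
\begin{gather*}
 \widetilde W_k=\sum_e(1-\bar p_e)\Pr(X_e=1,\,D=k)\ge W_k,\qquad
 N_k=\sum_e\bar p_e\Pr(X_e=0,\,D=k),\\
 R_{u,k}=\sum_e\E\bigl[\,|X_e-p_e|\,\xi_{u,e}^2\,\one[D=k]\bigr].
\end{gather*}
Note that $\sum_kR_{u,k}\le R_u$.

\smallskip\noindent\emph{One degree at a time.}
The sum $\sum_e(X_e-\bar p_e)$ is a function of $D$, and $\E[F-\phi_u\mid D]=0$. Therefore
\[
 \sum_e\E\bigl[(X_e-\bar p_e)(F-\phi_u)\one[D=k]\bigr]=0 .
\]
Substituting \eqref{eq:star} and applying Cauchy--Schwarz gives
\[
 \widetilde W_k\,|z_u(k)|=\Bigl|\sum_e\E\bigl[(X_e-\bar p_e)\,\xi_{u,e}\one[D=k]\bigr]\Bigr|
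 \le\sqrt{2(\widetilde W_k+N_k)R_{u,k}} .
\]
Now use $N_k\le2\widetilde W_k+(N_k-2\widetilde W_k)_+$, together with $s_k\le(1+\Theta)\widetilde W_k$ from Lemma~\ref{lem:weights}. Another application of Cauchy--Schwarz yields
\begin{equation}\label{eq:sumz}
\begin{aligned}
 \Bigl(\sum_ks_kz_u(k)\Bigr)^2
 &\le2R_u\sum_k\frac{s_k^2}{\widetilde W_k^2}(\widetilde W_k+N_k)\\
 &\le2R_u\Bigl[3(1+\Theta)\Var D+(1+\Theta)^2\sum_k(N_k-2\widetilde W_k)_+\Bigr].
\end{aligned}
\end{equation}

\smallskip\noindent\emph{The last sum.}
If $u$ has no heavy edge, the last sum in \eqref{eq:sumz} vanishes. In general it is at most $\E Y_+$, where
\[
 Y=\sum_e\bigl[\bar p_e(1-X_e)-2(1-\bar p_e)X_e\bigr].
\]
Put $\bar\sigma=\sum_e\sigma_e>0$. Since $\bar p_e(1-p_e)\le\sigma_e\le(1-\bar p_e)p_e$, we have $\E Y\le-\bar\sigma$. Each $X_e$ has a coefficient of absolute value at most $2$ in $Y$, so $\Var Y\le16\bar\sigma$ by Corollary~\ref{cor:bessel}(b). The pointwise inequality $Y_+\le(Y-\E Y)^2/(4|\E Y|)$ now gives $\E Y_+\le4$.

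\smallskip\noindent\emph{Conclusion.}
Suppose first that $u$ has no heavy edge, or that $\Var D\ge\Theta$. Then the right side of \eqref{eq:sumz} is $\lesssim\Theta R_u\Var D$. By \eqref{eq:stein} and $\Cov(\phi_u,D)^2\le\Var\phi_u\Var D$,
\[
 h_u^2\Var D\lesssim\Theta R_u+\Var\phi_u .
\]

In the remaining case, $u$ has a heavy edge $e$ and $\Var D<\Theta$. By the definition of $\chi_{u,e}$,
\[
 p_eh_u=\E[X_e\phi_u(D-1)]-\E[X_e\chi_{u,e}].
\]
We have $\E[X_e\phi_u(D-1)^2]\le\Theta\Var\phi_u$ by \eqref{eq:insert}, and $\E\chi_{u,e}^2\lesssim\Theta\Var\phi_u$ by Lemma~\ref{lem:cavity}. Since $p_e>1/2$, it follows that $h_u^2\lesssim\Theta\Var\phi_u$. Thus
\[
 h_u^2\Var D\lesssim\Theta^2\Var\phi_u .
\]

Summing over $u$ and using \eqref{eq:R} and Lemma~\ref{lem:vertex} completes the proof.
\end{proof}

\appendix

\section{Small odds and the lower bound}\label{app:small}

The following argument is the Bochner method of \cite{BCDP06}, in the form used in \cite{GJMPPS26}. For $b$-matchings, the resulting covariance bound appears in \cite{CCCYZ25}.

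\begin{proof}[Proof of Lemma~\ref{lem:small}]
Let $c_e=(1-X_e)\theta_e$. Let $c_{ef}(S)=\mu(S\cup\{e,f\})/\mu(S)$ for distinct $e,f\notin S$, and $c_{ef}(S)=0$ otherwise. Write $\nabla_eH(S)=H(S\cup\{e\})-H(S)$. The generator
\[
 \mathcal LH(S)=\sum_{e\notin S}c_e(S)\nabla_eH(S)-\sum_{e\in S}\nabla_eH(S\setminus\{e\})
\]
is irreducible and reversible on the support of $\mu$. Its Dirichlet form is $\mathcal E(H)=\sum_e\E[c_e(\nabla_eH)^2]$. Expanding the square, and applying \eqref{eq:insert} once for each deleted edge, gives
\[
 \E(\mathcal LH)^2=\mathcal E(H)+\sum_{e\ne f}\E\bigl[c_{ef}(\nabla_e\nabla_fH)^2\bigr]+\E\sum_{e,f}(c_ec_f-c_{ef})\nabla_eH\,\nabla_fH .
\]
Put $\kappa_u=1-r_u(D_u+1)/r_u(D_u)\in[0,1]$, with $\kappa_u=0$ when $r_u(D_u)=0$. Then $c_ec_f-c_{ef}$ vanishes for disjoint edges. It equals $\kappa_uc_ec_f$ for distinct edges meeting at $u$, and $c_e^2$ for $e=f$. So the last double sum is
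\[
 \sum_u\kappa_u\Bigl(\sum_{e\ni u}c_e\nabla_eH\Bigr)^2+\sum_{e=uv}(1-\kappa_u-\kappa_v)c_e^2(\nabla_eH)^2\ge-\Theta\sum_ec_e(\nabla_eH)^2 .
\]
Hence $\E(\mathcal LH)^2\ge(1-\Theta)\mathcal E(H)$. Taking $H$ to be an eigenfunction shows that the spectral gap is at least $1-\Theta$. Finally,
\[
 (1-\Theta)\Var F\le\mathcal E(F)=\sum_ep_ea_e^2\le(1+\Theta)\|a\|^2.\qedhere
\]
\end{proof}

The lower bound is a routine transfer-matrix computation.

\begin{proposition}\label{prop:lower}
For the monomer--dimer model at activity $\lambda$ on the cycle of length $2\ell$,
\[
 \liminf_{\ell\to\infty}\lambda_{\max}(\Phi)\ge\sqrt{1+4\lambda}-1 .
\]
On multigraphs, $\lambda_{\max}(\Phi)$ is unbounded at every fixed activity.
\end{proposition}

\begin{proof}
Let $a_e=\pm1$ alternate around the cycle. With activities $\lambda\mathrm e^{xa_e}$, the partition function is the trace of the $\ell$th power of
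\[
 \begin{pmatrix}1&\lambda\mathrm e^{x}\\1&0\end{pmatrix}\begin{pmatrix}1&\lambda\mathrm e^{-x}\\1&0\end{pmatrix}.
\]
This matrix has trace $1+2\lambda\cosh x$ and determinant $\lambda^2$. The logarithm of its larger eigenvalue has second derivative $2\lambda/\sqrt{1+4\lambda}$ at $x=0$. Hence $\Var F/(2\ell)\to\lambda/\sqrt{1+4\lambda}$. Differentiating in $\lambda$ instead gives $p_e\to\frac12\bigl(1-(1+4\lambda)^{-1/2}\bigr)$, so $\sigma_e\to\lambda/(1+4\lambda)$. The first claim follows from \eqref{eq:rayleigh}.

Now replace each edge by $j$ parallel edges with the same coefficient. Then $F$ has the same law as on the simple cycle at activity $j\lambda$, while $\|a\|^2\le\sum_ep_e\le\ell$. As $\ell\to\infty$, the ratio in \eqref{eq:rayleigh} is asymptotically at least $2j\lambda/\sqrt{1+4j\lambda}$, which is unbounded in $j$.
\end{proof}

\section{Mixing-time bounds}\label{app:mixing}

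\begin{proof}[Proof of Corollary~\ref{cor:mixing}]
We apply Theorem~\ref{thm:criteria} with $\kappa=\max\{1,\Theta\}$. Tilting by $(1-t)^{|S|}$ multiplies all odds by $1-t$. By Theorem~\ref{thm:main} and \eqref{eq:rayleigh}, after any pinning the tilted law satisfies
\[
 \Cov(X)\preceq\bigl(1+C\Theta(1-t)\bigr)\diag(\E X_e).
\]
We may thus take $c(t)=1+C\Theta(1-t)$, which gives $J=C\Theta$. Part (a) yields the relaxation bound.

For part (b), let $e=uv\notin R$ with $R\cup\{e\}$ feasible, and condition on $R\subseteq S$. Let $\mathcal B$ be the event that $e\notin S$ and $S\cup\{e\}$ is feasible. Every configuration can be moved into $\mathcal B$ by deleting $e$, or by deleting at most one edge outside $R$ at each of $u$ and $v$. Each deletion divides the weight by at most $\Theta$. The configurations mapped to a given one therefore have at most $\Theta+(1+\Theta n)^2$ times its weight. By \eqref{eq:insert}, the conditional marginal of $e$ is at least $\gamma\Pr(\mathcal B\mid R\subseteq S)$. So we may take
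\[
 p_*=\frac{\gamma}{2(1+\Theta n)^2}.
\]
Also $\mu(\varnothing)\ge(1+\Theta)^{-m}$, and hence $\mu_{\min}\ge(\gamma/(1+\Theta))^m$. Both $\log(m\kappa/p_*)$ and $\log\log(\mathrm e^2/\mu_{\min})$ are therefore $O_\Theta(\log(n/\gamma))$. This proves the mixing bound.

For $b$-matchings, take $\Theta=\lambda$ and $\gamma=\min\{1,\lambda\}$. Complementation turns $b$-edge covers at fugacity $\lambda$ into $b$-matchings with capacities $d_v-b_v$ at fugacity $1/\lambda$. It preserves the influence matrices and the Glauber dynamics, so (ii) follows from (i).
\end{proof}

\begin{thebibliography}{CCCYZ25}

\bibitem[ALO20]{ALO20}
N.~Anari, K.~Liu, and S.~Oveis Gharan.
Spectral independence in high-dimensional expanders and applications to the hardcore model.
In \emph{FOCS}, 2020.

\bibitem[BCDP06]{BCDP06}
A.-S.~Boudou, P.~Caputo, P.~Dai Pra, and G.~Posta.
Spectral gap estimates for interacting particle systems via a Bochner-type identity.
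\emph{J. Funct. Anal.}, 232(1):222--258, 2006.

\bibitem[BG13]{BG13}
J.~van den Berg and A.~Gandolfi.
BK-type inequalities and generalized random-cluster representations.
\emph{Probab. Theory Related Fields}, 2013. arXiv:1203.3665.

\bibitem[CCCYZ25]{CCCYZ25}
Xiaoyu Chen, Zejia Chen, Zongchen Chen, Yitong Yin, and Xinyuan Zhang.
Rapid mixing on random regular graphs beyond uniqueness.
In \emph{FOCS}, 2025. arXiv:2504.03406.

\bibitem[CCZ26]{CCZ26}
Xiaoyu Chen, Zejia Chen, and Xinyuan Zhang.
Degree-free spectral independence for log-concave Holant measures.
arXiv:2609.18835, 2026.

\bibitem[CG24]{CG24}
Zongchen Chen and Yuzhou Gu.
Fast sampling of $b$-matchings and $b$-edge covers.
In \emph{SODA}, 2024.

\bibitem[CLV21]{CLV21}
Zongchen Chen, Kuikui Liu, and Eric Vigoda.
Optimal mixing of Glauber dynamics: entropy factorization via high-dimensional expansion.
In \emph{STOC}, 2021.

\bibitem[CYYZ24]{CYYZ24}
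Xiaoyu Chen, Xiongxin Yang, Yitong Yin, and Xinyuan Zhang.
Spectral independence beyond total influence on trees and related graphs.
Preprint, 2024.

\bibitem[Gan18]{Gan18}
A.~Gandolfi.
FKG (and other inequalities) via (generalized) FK representation (and iterated folding).
arXiv:1801.00621, 2018.

\bibitem[GJM$^+$26]{GJMPPS26}
A.~G\"obel, M.~Jenssen, M.~Michelen, M.~Pappik, W.~Perkins, and L.~Schiller.
A simple proof of rapid mixing on random regular graphs beyond uniqueness.
arXiv:2606.27545, 2026.

\bibitem[HLZ16]{HLZ16}
L.~Huang, P.~Lu, and C.~Zhang.
Canonical paths for MCMC: from art to science.
In \emph{SODA}, 2016.

\bibitem[JS89]{JS89}
M.~Jerrum and A.~Sinclair.
Approximating the permanent.
\emph{SIAM J. Comput.}, 18(6):1149--1178, 1989.

\bibitem[McQ13]{McQ13}
C.~McQuillan.
Approximating Holant problems by winding.
arXiv:1301.2880, 2013.

\bibitem[MY26]{MY26}
Tianshun Miao and Yitong Yin.
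Sampling matchings in near-linear time.
arXiv:2609.21936, 2026.

\end{thebibliography}

\end{document}
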